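# A short proof of uniform consistency for the kernel density estimator of random persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mike and Maroulas introduced a kernel estimator for the global density of a random persistence diagram. Their main theorem says that it converges uniformly on compact sets. We give a short, self-contained proof that uses only a Gaussian tail bound, dominated convergence and an exponential Markov inequality. It yields almost sure convergence for every bandwidth exponent $0<\alpha<1/(2M)$, where $M$ bounds the number of features. The printed theorem omits a regularity condition on the density. We identify this condition and show that it is necessary and sufficient.

## 1. Known results and what is new

The estimator and its convergence theorem are Theorems 1 and 2 of Mike and Maroulas [1]. The journal version is by Maroulas, Mike and Oballe [2]; all numbering and comparisons below refer to [1]. I know of no other proof. Chen, Wang, Rinaldo and Wasserman [3], Chazal and Divol [4], and Wu, Kim and Rinaldo [5] prove consistency and rates for kernel estimators of the *intensity* of a random diagram. The intensity is a first moment and does not determine the global density.

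The proof in [1, Appendix A] starts with three auxiliary results. They bound the expected number of features near the diagonal, the probability of creating a feature, and the probability of deleting one. The kernel is then split into three parts, and one part is split again according to a random "mismatch number". The sample is stratified by cardinality, and the Euclidean theory of kernel estimators is invoked for each piece.

**The new proof** removes the three auxiliary results, the stratification, the mismatch analysis and every appeal to Euclidean consistency theorems. We treat a short-lived feature as one that survives with probability zero. Up to an exponentially small deterministic error, the kernel is then a single Gaussian mixture indexed by the set of survivors. For a fixed diagram, all features survive with probability tending to one. One application of dominated convergence therefore handles every change of cardinality at once.

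The proof also makes the statement precise in three ways.

- Convergence is almost sure. No mode of convergence is specified in [1].
- The bandwidth threshold, which [1] calls $\alpha_{2M}$ and inherits from Euclidean theory, is $1/(2M)$. It cannot be increased.
- Uniform convergence on all compact sets holds exactly when the density is continuous and vanishes on the edge $b=0$. For compact sets avoiding that edge, continuity suffices. Without these conditions the printed statement is false (Section 4).

The tools are classical. Rescaling followed by dominated convergence is the usual treatment of kernel bias, going back to Parzen [6]. Combining a Bernstein-type bound with a grid is also standard; see, for example, Hansen [7]. Both arguments are given in full.

## 2. The estimator and the theorem

Let $W=\{(b,d):0\le b<d\}$ and $\operatorname{pers}(b,d)=d-b$. We write a diagram with $m$ points as a list $x=(x_1,\dots,x_m)\in W^m\subset\mathbb R^{2m}$. The space $W^0$ is a single point of measure one. Section 5 covers unordered diagrams, homological degree zero and mixed degrees.

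A *global density* is a measurable function $f\ge0$ on $\bigsqcup_{m\ge0}W^m$ with total integral one. The assumptions of [1] are that, for some integer $M\ge1$:

- **(A1)** $f=0$ on $W^m$ for $m>M$.
- **(A2)** $f$ is bounded.
- **(A3)** $f(x)\le C_m|x|^{-2m}$ on $W^m$, for $1\le m\le M$ and some constants $C_m$.

Let $\varphi_\sigma$ be the centred Gaussian density with covariance $\sigma^2I$, in the dimension of its argument. Let $\varphi=\varphi_1$, and let $\Phi$ be the standard normal distribution function. For a bandwidth $\sigma>0$ and $\xi,\zeta\in W$, put

$$
w(\xi)=\int_W\varphi_\sigma(\eta-\xi)\,d\eta,\qquad
p_\xi(\zeta)=\frac{\varphi_\sigma(\zeta-\xi)}{w(\xi)},\qquad
q(\xi)=\Phi\Big(\frac{\operatorname{pers}\xi}{\sqrt2\,\sigma}\Big).
$$

Thus $q(\xi)$ is the mass that the Gaussian centred at $\xi$ gives to $\{d>b\}$. For a list $x$, write $w(x)=\prod_jw(x_j)$.

Call $\xi$ *lower* if $\operatorname{pers}\xi<\sigma$. Define its survival probability to be $s(\xi)=0$ if it is lower, and $s(\xi)=q(\xi)$ otherwise. For $x\in W^m$ and $S=\{S(1)<S(2)<\cdots\}\subset\{1,\dots,m\}$, let $x_S$ be the corresponding sublist, and put

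$$
Q_S(x)=\prod_{j\in S}s(x_j)\prod_{j\notin S}\big(1-s(x_j)\big).
$$

The kernel replaces the lower points of $x$ by a random cluster. The size of the cluster has a distribution $\nu_x$, measurable in $x$, whose mean is the number of lower points. Its spatial density $\ell_x(\zeta)$ is the average of $2\varphi_\sigma(\zeta-\bar\xi)$ over the lower points $\xi$, where $\bar\xi$ is the orthogonal projection of $\xi$ onto the diagonal. If there are no lower points, then $\nu_x(0)=1$, and we set $\ell_x=0$.

For $z\in W^N$, the kernel is

$$
K(z,x)=\sum_{|S|\le N}\nu_x(N-|S|)\,Q_S(x)
\prod_{k=1}^{|S|}p_{x_{S(k)}}(z_k)\prod_{k=|S|+1}^{N}\ell_x(z_k).
\tag{1}
$$

This is exactly the kernel of [1, Theorem 1]. Indeed, a set $S$ containing a lower point contributes zero, and a lower point outside $S$ contributes a factor one to $Q_S$.

Let $D,D_1,D_2,\dots$ be independent with density $f$. With $\sigma=\sigma_n$, define

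$$
\hat f_n(z)=\frac1n\sum_{i=1}^nK(z,D_i),\qquad
T_nf(z)=\int_{W^N}\frac{\varphi_\sigma(z-x)}{w(x)}\,f(x)\,dx
\qquad(z\in W^N).
$$

The first function is the estimator. The second is a deterministic smoothing of the $N$-point layer of $f$. Let $r(z)$ be the number of points of $z$ on the edge $b=0$.

**Theorem.** *Assume (A1)–(A3), and suppose that*

$$
\sigma_n\to0,\qquad n\sigma_n^{2M}/\log n\to\infty.
\tag{2}
$$

*In particular, one may take $\sigma_n\asymp n^{-\alpha}$ with $0<\alpha<1/(2M)$. With probability one, the following hold for every $N\ge0$ and every compact $C\subset W^N$.*

**(a)** $\sup_C|\hat f_n-T_nf|\to0$.

**(b)** *If $f$ is continuous at each point of $C$ and vanishes on $C\cap\{r>0\}$, then $\sup_C|\hat f_n-f|\to0$.*

**(c)** *At every continuity point $z$ of $f$, we have $\hat f_n(z)\to(\log2)^{r(z)}f(z)$.*

Continuity is relative to $W^N$. Part (b) is the convergence theorem of [1]. Part (c) is needed only to show that the edge condition is necessary.

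## 3. Proof

Fix $N$ and $C$, and take $n$ large enough that $\sigma\le1$. Choose $\delta>0$ such that every point of every $z\in C$ has persistence at least $\delta$. We will use

$$
\sum_SQ_S(x)=1,\qquad w(\xi)\ge\tfrac18\quad(\xi\in W).
\tag{3}
$$

The identity follows by expanding $\prod_j\big(s(x_j)+(1-s(x_j))\big)$. The inequality holds because $W$ contains $\xi+W$, a sector of angle $\pi/4$ with apex $\xi$.

### Step 1. Reduction to a Gaussian mixture

The terms of (1) with $|S|=N$ sum to

$$
L(z,x)=\sum_{|S|=N}c_S(x)\,\frac{\varphi_\sigma(z-x_S)}{w(x_S)},
\qquad c_S(x)=\nu_x(0)\,Q_S(x).
\tag{4}
$$

Every other term contains a factor $\ell_x(z_k)$. For $z\in C$, each $z_k$ is at distance at least $\delta/\sqrt2$ from the diagonal, so $\ell_x(z_k)\le2\sigma^{-2}e^{-\delta^2/(4\sigma^2)}$. By (3), $p_\xi\le2\sigma^{-2}$ and the coefficients in (1) sum to at most one. Hence, for all $z\in C$ and all $x$,

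$$
0\le K(z,x)-L(z,x)\le(2\sigma^{-2})^Ne^{-\delta^2/(4\sigma^2)}\longrightarrow0.
$$

We may therefore replace $\hat f_n$ by $\bar L_n(z)=n^{-1}\sum_iL(z,D_i)$. If $N>M$, then $\bar L_n=T_nf=0$ almost surely, and (a) follows. Assume $N\le M$ in Steps 2 and 3.

### Step 2. The mean

Put $\mu_n(z)=\mathbb E L(z,D)$. We show that, for a constant $B>0$,

$$
\mu_n\le B,\qquad \sup_C|\mu_n-T_nf|\to0.
\tag{5}
$$

For $x\in W^m$ and $|S|=N$, write $y=x_{S^c}\in W^{m-N}$. There is an integrable function $g_m$ such that $f(x)\le g_m(y)$. For $N=0$, take $g_m=f|_{W^m}$. For $N\ge1$, (A2) and (A3) give a constant $A$ with

$$
f(x)\le A(1+|x|)^{-2m}\le A(1+|y|)^{-2m}=:g_m(y).
$$

This is integrable because $y$ has dimension $2(m-N)<2m$.

Integrate (4) against $f$, and substitute $x_S=z+\sigma u$ and $x_{S^c}=y$. With sums running over $N\le m\le M$ and $|S|=N$, this gives

$$
\mu_n(z)\le8^N\sum_{m,S}\iint\varphi(u)\,g_m(y)\,du\,dy=:B<\infty .
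$$

Replacing $c_S$ by $\mathbf 1_{\{m=N\}}$ in the integral for $\mu_n$ gives exactly $T_nf$. The same substitution therefore yields

$$
|\mu_n(z)-T_nf(z)|\le8^N\sum_{m,S}\iint
\mathbf 1_{\{x\in W^m\}}\,\big|c_S(x)-\mathbf 1_{\{m=N\}}\big|\,\varphi(u)\,g_m(y)\,du\,dy.
\tag{6}
$$

Let $z$ run through any sequence in $C$, and fix $(u,y)$. As $\sigma\to0$, the persistences of all points of $x$ are eventually bounded below by a positive constant. So, whenever $x\in W^m$ and $n$ is large, $x$ has no lower point and $\nu_x(0)=1$. Moreover, every $s(x_j)$ tends to one. Thus $c_S(x)$ tends to one if $S=\{1,\dots,m\}$, and to zero otherwise.

The integrand in (6) therefore tends to zero, and it is at most $\varphi(u)g_m(y)$. By dominated convergence, the right side of (6) tends to zero. Since the sequence in $C$ was arbitrary, (5) follows.

### Step 3. The fluctuation

Let $H=8^N\sigma^{-2N}$. By (3) and (4), $L(\cdot,x)$ is a nonnegative combination of translates of $\varphi_\sigma$ with total weight at most $8^N$. Since $\varphi\le1$ and $|\nabla\varphi|\le1$, we have $0\le L\le H$, and $L(\cdot,x)$ is $(H/\sigma)$-Lipschitz.

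Fix $z$ and put $V=(L(z,D)-\mu_n(z))/H$. Then $|V|\le1$, $\mathbb EV=0$ and $\mathbb EV^2\le\mu_n(z)/H\le B/H$. The inequality $e^v\le1+v+v^2$, valid for $|v|\le1$, gives

$$
\mathbb Ee^{tV}\le e^{t^2B/H}\qquad(|t|\le1).
$$

For $0<\varepsilon\le2B$, independence and Markov's inequality with $t=\pm\varepsilon/(2B)$ now give

$$
\mathbb P\big(|\bar L_n(z)-\mu_n(z)|>\varepsilon\big)\le2\exp\Big(-\frac{n\varepsilon^2}{4BH}\Big).
\tag{7}
$$

By (2), this bound decays faster than every power of $n$.

Choose a set $G_n\subset C$ of $O(n^{4N})$ points such that each point of $C$ is within $n^{-2}$ of $G_n$. By (7), a union bound and the Borel–Cantelli lemma, $\max_{G_n}|\bar L_n-\mu_n|\to0$ almost surely. For large $n$ we have $\sigma^{-2M}\le n$, and so $H/\sigma\le8^Nn^{3/2}$. Consequently,

$$
\sup_C|\bar L_n-\mu_n|\le\max_{G_n}|\bar L_n-\mu_n|+2\cdot8^Nn^{-1/2}\longrightarrow0
\quad\text{almost surely.}
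$$

Steps 1–3 prove (a) for $C$. Every compact subset of $W^N$ lies in one of the countably many compact sets $\{z\in W^N:|z|\le j,\ \operatorname{pers}z_k\ge1/j\text{ for all }k\}$. Hence one null set serves for all $N$ and $C$.

### Step 4. The limit

Extend $f/w$ by zero outside $W^N$. Then

$$
T_nf(z)=\int\frac fw(z+\sigma u)\,\varphi(u)\,du,
\qquad 0\le\frac fw\le8^N\sup f.
\tag{8}
$$

To prove (b), let $z^{(n)}\to z$ in $C$ and fix $u$. If $r(z)=0$, then $z$ is an interior point of $W^N$, so $w(z^{(n)}+\sigma u)\to1$. If $r(z)>0$, then $f(z)=0$ by hypothesis. In both cases, continuity gives $(f/w)(z^{(n)}+\sigma u)\to f(z)$. By dominated convergence,

$$
T_nf(z^{(n)})-f(z^{(n)})\to0.
$$

The same argument applies along any subsequence. Compactness gives $\sup_C|T_nf-f|\to0$, and (b) follows from (a).

To prove (c), note that $W=\{b\ge0\}\cap\{d>b\}$, so

$$
0\le\Phi(b/\sigma)-w(b,d)\le1-q(b,d).
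$$

Fix $z$ and $u$, and let $t_k$ be the birth coordinate of $u_k$. If $z_k$ is off the edge, then $w(z_k+\sigma u_k)\to1$. If $z_k$ is on the edge, then $z_k+\sigma u_k\notin W$ when $t_k<0$, and $w(z_k+\sigma u_k)\to\Phi(t_k)$ when $t_k>0$. Dominated convergence in (8) gives

$$
T_nf(z)\longrightarrow f(z)\Big(\int_0^\infty\frac{\Phi'(t)}{\Phi(t)}\,dt\Big)^{r(z)}=(\log2)^{r(z)}f(z).
$$

Together with (a), this proves (c). ∎

## 4. Why this is the theorem at full strength

As printed, [1, Theorem 2] assumes only (A1)–(A3) and $\sigma=O(n^{-\alpha})$ with $0<\alpha<\alpha_{2M}$. We now check that the conditions made explicit above are forced.

### Regularity of the density

**Corollary.** *Assume (A1)–(A3) and (2), and fix $N$.*

1. *Almost surely $\hat f_n\to f$ uniformly on every compact subset of the interior of $W^N$ if and only if $f$ is continuous on that interior.*
2. *Almost surely $\hat f_n\to f$ uniformly on every compact subset of $W^N$ if and only if $f$ is continuous on $W^N$ and vanishes on $\{r>0\}$.*

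*The same equivalences hold for uniform convergence in probability.*

*Proof.* Sufficiency is (b). For necessity, each $\hat f_n$ is continuous by (1), so a uniform limit on a compact set is continuous on that set. For convergence in probability, first pass to an almost surely convergent subsequence. A function on a metric space that is continuous on every compact subset is continuous. The edge condition then follows from (c). ∎

Both obstructions occur under (A1)–(A3), already for diagrams with exactly one point. The uniform density on $[1,2]\times[3,4]$ is discontinuous. The density $f(b,d)=e^{-d}$ on $W$ is smooth, but $\hat f_n(0,1)\to e^{-1}\log2\ne f(0,1)$. The second example is a form of the familiar boundary bias of kernel estimators.

### Bandwidth

A lower bound on $\sigma_n$ is needed. Suppose that $n\sigma_n^{2M}\to0$ and that $D$ has $M$ points with positive probability. Choose a compact $C\subset W^M$ with $\mathbb P(D\in C)>0$. Almost surely some observation $x=D_i$ lies in $C$. For $n\ge i$, the term $S=\{1,\dots,M\}$ of $K(x,x)$ gives

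$$
\sup_C\hat f_n\ge\frac{K(x,x)}n\ge\frac{1-o(1)}{n(2\pi\sigma_n^2)^M}\longrightarrow\infty .
$$

Thus consistency fails for $\alpha>1/(2M)$. Any valid threshold satisfies $\alpha_{2M}\le1/(2M)$, and (2) covers the whole resulting range.

If the printed theorem is instead read as a statement about $\mathbb E\hat f_n$, then Steps 1, 2 and 4 prove it for every sequence $\sigma_n\to0$, under the regularity condition in (b).

### What holds with no regularity

Under (A1)–(A3) and (2) alone, almost surely $\hat f_n\to f$ almost everywhere and in $L^1(\bigsqcup_NW^N)$.

To see this, let $z$ be an interior Lebesgue point of $f$. Since $f$ is bounded, $\int|f(z+\sigma u)-f(z)|\varphi(u)\,du\to0$. Also $w(z+\sigma u)\to1$ for each $u$. So (8) and (a) give $\hat f_n(z)\to f(z)$.

Next, $\int_Wp_\xi=1$ and $\int_W\ell_x\le1$, so (1) and (3) give $\int\hat f_n\le1$. Scheffé's argument then gives $\int|\hat f_n-f|\le2\int(f-\hat f_n)_+\to0$, by dominated convergence.

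## 5. The other forms of the estimator

**Unordered diagrams.** List each observed diagram in uniformly random order. The list has the symmetric global density $f$, and the theorem applies. Now average over permutations of the entries of $z$. This leaves $f$ and $T_nf$ unchanged. It turns $\hat f_n$ into the symmetrized estimator of [1], which does not depend on the chosen orders. Applying (a) to the finitely many permuted copies of $C$ proves (a) for that estimator. Parts (b) and (c) follow by Step 4.

**Degree zero.** Here all births are zero, and [1] uses one-dimensional Gaussians in the death coordinate. Replace $W$ by $(0,\infty)$, with $\operatorname{pers}d=d$ and $q(d)=w(d)=\Phi(d/\sigma)\ge\frac12$. The corresponding cluster density is $2\varphi_\sigma$. Steps 1–3 hold with the same bounds, since $\sigma\le1$ and the dimensions only decrease. Every point is interior, so Step 4 applies with $r=0$.

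**Several degrees.** Let $z^{[k]}$ be the part of $z$ of degree $k$, with $N_k$ points. The kernel of [1, Corollary 4.3] is

$$
\Lambda(z)\prod_kK(z^{[k]},x^{[k]}),\qquad\Lambda(z)=\frac{\prod_kN_k!}{N!}.
$$

Assume (A1)–(A3) for the symmetric density $f$ of the whole diagram. List the points by increasing degree, in random order within each degree. This list has density $f/\Lambda$, supported on finitely many layers indexed by the counts in each degree.

Multiplied out, $\prod_kK(z^{[k]},x^{[k]})$ is again a combination of products of $N$ factors of type $p$ or $\ell$, with nonnegative coefficients summing to at most one. Its terms without a factor $\ell$ have the form (4). The only changes are that $S$ must contain $N_k$ points of degree $k$, and that $\nu_x(0)$ becomes $\prod_k\nu_{x^{[k]}}(0)$. This product still equals one when there is no lower point. Steps 1–4 therefore apply to the density $f/\Lambda$, with $r$ counting only edge points of positive degree. Multiplying by $\Lambda$ gives the theorem for $f$.
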